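# Cut ideals beyond clique sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sturmfels and Sullivant showed how to generate the cut ideal of a clique sum from the cut ideals of its pieces. We extend this to all subgraphs of the clique sum, under an exchange condition on the pieces. It follows that cut ideals of graphs of treewidth at most three are generated in degree at most four. At treewidth four the degree can be exponential in the number of vertices, and our examples disprove the conjecture that bounded generator degree is a minor-closed property. We also prove that a cut ring is Cohen–Macaulay if and only if it is normal.

## 1. Introduction

Graphs are finite and simple, and $\mathbb K$ is any field. A *cut* of $G=(V,E)$ is a function $\sigma:V\to\{\pm1\}$, taken up to sign. Its cut vector $\delta(\sigma)\in\{0,1\}^E$ marks the edges whose ends get different values. Let $Q(G)$ be the semigroup generated by the vectors $(\delta(\sigma),1)$. The *cut ring* is $R_G=\mathbb K[Q(G)]=\mathbb K[q_\sigma]/I_G$, and $I_G$ is the *cut ideal*. Let $\mu(G)$ be the largest degree of a minimal generator of $I_G$.

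The gluing theorem of Sturmfels and Sullivant [SS, Theorem 2.1] concerns a graph $G$ glued from $G_1$ and $G_2$ along a clique with one, two or three vertices. Throughout, *clique sum* means such a gluing. The theorem says that $I_G$ is generated by quadrics and by explicit degree-preserving *lifts* of generators of $I_{G_1}$ and $I_{G_2}$. The same paper makes the following conjectures.

- **3.1.** For each $k$, the class of graphs with $\mu\le k$ is minor-closed.
- **3.4.** Deleting an edge does not increase $\mu$.
- **3.6.** $\mu(G)\le4$ if and only if $G$ has no $K_5$ minor.
- **3.7.** $R_G$ is normal $\iff$ $R_G$ is Cohen–Macaulay $\iff$ $G$ has no $K_5$ minor.

### Previous results

Engström [E] proved a gluing theorem along two nonadjacent vertices and deduced that $\mu\le2$ for treewidth at most two. Král', Norine and Pangrác [KNP] proved Conjecture 3.6 for graphs with a universal vertex; the $K_5$-minor-free graphs of this kind have treewidth at most three. General gluing machinery, under compatibility hypotheses, is developed in [EKS]. Ohsugi [O3] recently found quadratic Gröbner bases for cycles and ring graphs.

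On Conjecture 3.7, Ohsugi [O1] showed that normality is preserved by minors and clique sums. Lasoń and Michałek [LM] showed that seminormality is equivalent to normality. Lee [L] showed that normality for all $K_5$-minor-free graphs is equivalent to Seymour's planar edge-colouring conjecture.

The implication "Cohen–Macaulay $\Rightarrow$ no $K_5$ minor" is sometimes attributed to [SS] (see [KR]). However, the argument in [SS] is made only for normality, and we know of no earlier proof.

### New results

Let $Q_d(G)\subset\mathbb Z^E$ be the set of sums of $d$ cut vectors. We identify an edge $e$ with its unit vector.

**Definition.** An edge $e$ is a *Kempe edge* if, for all $x,x'\in Q_d(G)$ with $x'-x=\pm2e$, there is $z\in Q_{d-2}(G)$ with $x-z,\ x'-z\in Q_2(G)$. A graph $G$ is *tame* if $R_G$ is normal and every edge of every contraction of $G$, including $G$ itself, is a Kempe edge.

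**Theorem A.** *Let $G$ be built from tame graphs $G_1,\dots,G_k$ by clique sums.*

1. *For every spanning subgraph $H$ of $G$, the ideal $I_H$ is generated by the lifts of binomial generators of $I_{G_1},\dots,I_{G_k}$ and by binomials of degree at most two.*
2. *Every minor $H$ of $G$ is tame, and $\mu(H)\le\max\{2,\mu(G_1),\dots,\mu(G_k)\}$.*

*Moreover, $K_1,\dots,K_4$ and the octahedron $K_{2,2,2}$ are tame.*

In particular, the sets along which we glue need no longer be cliques.

**Corollary A′.** *Every graph of treewidth at most three has $\mu\le4$. More generally, so does every minor of a clique sum of copies of $K_4$ and $K_{2,2,2}$.*

This proves Conjecture 3.6 for these graphs. They include $K_{3,n}$, the $3\times n$ grids, Halin graphs, and the $K_5$-minor-free graphs treated in [KNP].

The next theorem shows that Theorem A fails for the piece $K_5$, and that "three" cannot be replaced by "four" with any bound on $\mu$. Let $F_j$ be the Fibonacci numbers, with $F_0=0$ and $F_1=1$. Let $\mu_{\rm bin}(G)$ be the Markov width of the binary graph model of $G$. By [SS, Theorem 4.1], it equals $\mu$ of $G$ with a universal vertex added.

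**Theorem B.** *Let $m\ge1$.*

1. *There is a clique sum $G_m$ of copies of $K_5$, on $2m+3$ vertices, with a spanning subgraph $H_m$ such that $\mu(G_m)=6$ and $\mu(H_m)\ge2F_{m+1}$.*
2. *There is a planar graph $B_m$ of treewidth at most three, on $5m+2$ vertices, with $\mu_{\rm bin}(B_m)\ge2^m$.*
3. $\mu_{\rm bin}(K_{7m+3})\ge2^m$.

The graphs $H_m$ have treewidth at most four. Part 1 disproves Conjecture 3.1 for every $k\ge6$. Taking $m=4$ disproves Conjecture 3.4 on eleven vertices, independently of the degenerate case $I_{K_3}=0$. Part 2 answers negatively the questions of Develin and Sullivant [DS] on whether planarity or treewidth bounds the Markov width. Part 3 improves the bound $\mu_{\rm bin}(K_n)=\Omega(n^{2-\varepsilon})$ of [KNP].

**Theorem C.** *For every graph $G$ and every field, $R_G$ is Cohen–Macaulay if and only if it is normal. In particular, if $G$ has a $K_5$ minor, then $R_G$ is not Cohen–Macaulay.*

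This proves the first equivalence in Conjecture 3.7. By [L], the whole conjecture is therefore equivalent to Seymour's conjecture.

Ohsugi [O2] showed that $R_G$ is both normal and Gorenstein exactly for the graphs listed in the next corollary. Theorem C removes the normality assumption, which answers the Gorenstein question at the end of [SS, §3].

**Corollary C′.** *$R_G$ is Gorenstein if and only if $G$ has no $K_5$ minor and is either bridgeless and chordal, or bipartite with no induced cycle of length at least six.*

We do not settle Conjecture 3.6 in general, and Theorem A makes no claim about Gröbner bases.

## 2. Preliminaries

**Fibres.** A *fibre* is a set consisting of all monomials with a given image in $R_G$. A set of binomials in $I_G$ generates $I_G$ if and only if the corresponding moves connect every fibre [DiS].

**Switching.** For $S\subseteq V$, write $\delta(S)$ for the vector of the cut $S\,|\,V\setminus S$. The switching $s_S$ acts on $(x,d)$ by replacing $x_e$ with $d-x_e$ on the edges of that cut. It sends $(\delta(T),1)$ to $(\delta(S\triangle T),1)$, so it is an automorphism of $Q(G)$. It sends $(2e,0)$ to $\pm(2e,0)$.

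**Parity.** Every $x\in Q_d(G)$ has even sum on each cycle. For $e=uv$ we have
$$2e=\delta(\{u\})+\delta(\{v\})-\delta(\{u,v\})-\delta(\emptyset),$$
so $(2e,0)\in\mathbb ZQ(G)$. For an edge $f$ and $x\in Q_d(G-f)$, put
$$T(x)=\{t:(x,t)\in Q_d(G)\},$$
where $t$ is the coordinate of $f$. This set is nonempty, because $G$ and $G-f$ have the same cuts. The two parity facts give:

> **(P)** If $R_G$ is normal and $f$ is not a bridge, then $T(x)$ is an arithmetic progression with difference two. Its parity is that of the sum of $x$ along any path of $G-f$ joining the ends of $f$.

We use the following published results.

**(F1)** Normality of $R_G$ is preserved by minors and by clique sums [O1]. It implies that $G$ has no $K_5$ minor [SS].

**(F2)** [BM] If $G$ has no $K_5$ minor, then the cone over $Q(G)$ is defined by $0\le x_e\le d$ and
$$\sum_{e\in D}(d-x_e)+\sum_{e\in C\setminus D}x_e\ge d$$
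for all cycles $C$ and all subsets $D\subseteq C$ of odd size.

**(F3)** [SS, Corollary 3.3 and Table 1] Contracting an edge or passing to an induced subgraph does not increase $\mu$. We have $\mu(K_4)=\mu(K_{2,2,2})=4$ and $\mu(K_5)=6$. The rings $R_{K_4}$ and $R_{K_{2,2,2}}$ are normal.

**(F4)** ([FG]; see [LM, Theorem 2]) If $G$ has no $K_5$ minor, then $Q(G)$ has finite complement in its normalization.

## 3. Proof of Theorem A

The idea that a missing margin should be changed only by quadrics appears in [KNP] and [EKS]. Our main point is that this property survives both clique sums and edge deletion.

**Lemma 1.** *Let $R_G$ be normal. An edge $e$ is a Kempe edge if and only if $I_{G-e}$ is generated by $I_G$ and binomials of degree at most two.*

*Proof.* If $e$ is a bridge, negating a cut on one side of $e$ changes only the coordinate $e$. Both conditions then hold, so assume that $e$ is not a bridge.

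Let $e$ be a Kempe edge, and consider the fibre of $x\in Q_d(G-e)$. It is the union of the $G$-fibres of $(x,t)$ for $t\in T(x)$. Each of these is connected by moves from $I_G$. By (P) and the Kempe property, consecutive ones contain monomials that share $d-2$ factors. These monomials differ by a quadratic move, so the whole fibre is connected.

Conversely, each of the stated moves changes the coordinate $e$ by $0$ or $\pm2$. A sequence of moves from value $t$ to value $t+2$ therefore contains a quadratic move from $t$ to $t+2$. The $d-2$ untouched factors give $z$. ∎

**Lemma 2.** *A clique sum of tame graphs is tame.*

*Proof.* Let $G$ be the sum of $G_1$ and $G_2$ along $S$. It has a normal cut ring by (F1). Contractions of tame graphs are tame, so contracting an edge of $G$ gives another clique sum of tame graphs. It thus suffices to show that each edge $e$ of $G$ is a Kempe edge.

Since $|S|\le3$, the vectors $(\delta,1)$ of the cuts of the clique $S$ are linearly independent. Hence any two lists of $d$ cuts, of $G_1$ and of $G_2$, whose sums agree on the edges of $S$ can be paired off to give $d$ cuts of $G$. In particular,
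$$x\in Q_d(G)\iff x|_{G_1}\in Q_d(G_1)\ \text{ and }\ x|_{G_2}\in Q_d(G_2).\tag{1}$$

Let $x,\ x+2e\in Q_d(G)$. Suppose first that $e$ lies in $G_1$ but not inside $S$. Take $z_1$ from the Kempe property of $G_1$. Write $x|_{G_1}$ as a sum of $d$ cuts, the first $d-2$ of which sum to $z_1$. Pair this list with one for $x|_{G_2}$, and let $z$ be the sum of the first $d-2$ resulting cuts. By (1), both $x-z$ and $x+2e-z$ lie in $Q_2(G)$.

Now suppose that $e=uv$ lies inside $S$. Take $z_i$ from the Kempe property of $G_i$, and put $y_i=x|_{G_i}-z_i$. Both $y_i$ and $y_i+2e$ lie in $Q_2(G_i)$, so $y_i(e)=0$.

If $S$ has a third vertex $w$, then $y_i(e)=0$ gives $y_i(uw)=y_i(vw)$. Both cuts in a decomposition of $y_i+2e$ separate $u$ from $v$, which gives $y_i(uw)+y_i(vw)=2$. So both values equal $1$.

Thus $z_1$ and $z_2$ agree on the edges of $S$. By (1), together they form the required $z$. ∎

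The next proof adapts the interval argument that Ohsugi [O1] used for normality. Here two points must be extended by the *same* value.

**Lemma 3.** *If $G$ is tame and $f$ is an edge, then $G-f$ is tame.*

*Proof.* Normality follows from (F1). Every contraction of $G-f$ is a contraction of $G$ with at most one edge deleted. So it suffices to prove, for all tame $G$, that every edge $e$ of $G-f$ is a Kempe edge. We use induction on $|V|$. Let $x,x'\in Q_d(G-f)$ with $x'-x=\pm2e$.

*Case 1: some edge $g\ne e$ of $G-f$ has $x_g\in\{0,d\}$.* After switching, $x_g=x'_g=0$. The edges $e$ and $g$ lie in no common triangle of $G-f$, since its third edge $e'$ would give $x_e=x_{e'}=x'_{e'}=x'_e$. Hence $x$ and $x'$ correspond to points of $Q_d((G-f)/g)$ that differ by $\pm2e$.

The graph $(G-f)/g$ is the tame graph $G/g$ with at most one edge deleted. By tameness or by induction, a suitable $z$ exists there. It lifts to $G-f$.

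*Case 2: $0<x_g<d$ for all edges $g\ne e$ of $G-f$.* We claim that there is $t\in T(x)\cap T(x')$. Given this, we apply the Kempe property of $G$ to $(x,t)$ and $(x',t)$, and forget the coordinate $f$.

The claim is clear if $f$ is a bridge. Otherwise, suppose that it fails. By (P), after interchanging $x$ and $x'$ if necessary, the numbers $t=\max T(x)$ and $t'=\min T(x')$ satisfy
$$0\le t,\qquad t+2\le t'\le d.$$

A *marked path* is a path $P$ of $G-f$ joining the ends of $f$, together with a set $D$ of its edges. Call it even or odd according to $|D|$, and put
$$\ell_P(x)=\sum_{g\in D}(d-x_g)+\sum_{g\in P\setminus D}x_g.$$
The cycle inequalities of (F2) that involve $f$ read $x_f\le\ell_P(x)$ for even $P$, and $x_f\ge d-\ell_P(x)$ for odd $P$. All these bounds have the parity given in (P).

The points $(x,t+2)$ and $(x',t'-2)$ lie in the lattice but not in $Q_d(G)$. By normality, each violates a cycle inequality involving $f$. By parity, there are an even marked path $P$ and an odd marked path $P'$ with $\ell_P(x)=t$ and $\ell_{P'}(x')=d-t'$. Hence
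$$\ell_P(x)+\ell_{P'}(x')\le d-2.$$
Since $T(x)$ and $T(x')$ are nonempty, we also have
$$\ell_P(x)+\ell_{P'}(x)\ge d,\qquad \ell_P(x')+\ell_{P'}(x')\ge d.$$
Each length changes by at most two between $x$ and $x'$. Therefore
$$\ell_P(x')=\ell_P(x)+2,\qquad \ell_{P'}(x')=\ell_{P'}(x)-2,\qquad \ell_P(x)+\ell_{P'}(x)=d.$$

By the first two equations, $e$ lies on both paths and is marked on exactly one. It contributes $x_e+(d-x_e)=d$ to the last sum. In Case 2, any other edge would contribute a positive amount. So $P$ consists of $e$ alone, and $e$ is parallel to $f$. This contradicts the simplicity of $G$. ∎

Isolated vertices do not affect $Q(G)$. So Lemma 3 shows that tameness is minor-closed.

**Lemma 4.** *The graphs $K_n$ for $n\le4$, and the graph $K_{2,2,2}$, are tame.*

*Proof.* Normality follows from (F1) and (F3). Let $e=uv$ and $x,\ x+2e\in Q_d$. Write $x$ as a sum of $d$ cuts, each normalized to have value $1$ at $u$. Let $N$ be the sublist of cuts with value $1$ at $v$. Then $|N|=d-x_e\ge2$.

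Call $\sigma,\tau\in N$ a *separating pair* if every $u$–$v$ path in $G-e$ contains a vertex where $\sigma\ne\tau$. Given such a pair, let $W$ be the component of $v$ in the subgraph of $G-e$ induced on $\{\sigma=\tau\}$. Negate both cuts on $W$. An edge other than $e$ that leaves $W$ is cut by exactly one of the two, both before and after. The edge $e$ becomes cut by both. So the sum increases by exactly $2e$. It therefore suffices to find a separating pair in some decomposition of $x$.

Let $w$ be a common neighbour of $u$ and $v$. The numbers of members of $N$ with values $1$ and $-1$ at $w$ are
$$d-\tfrac12(x_{uv}+x_{uw}+x_{vw})\qquad\text{and}\qquad\tfrac12(x_{uw}+x_{vw}-x_{uv}).$$
Both drop by one on passing to $x+2e$, so both are positive. Thus the value at $w$ is nonconstant on $N$.

If $w'$ is a second common neighbour, then some two members of $N$ differ at both $w$ and $w'$. Indeed, take two that differ at $w$. If they agree at $w'$, take a third with the other value at $w'$; it differs at $w$ from one of the two. This gives separating pairs for $K_2$, $K_3$ and $K_4$. Their contractions are again complete, so they are tame.

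The proper contractions of the octahedron are subgraphs of $K_5$ minus an edge, which is a clique sum of two copies of $K_4$. They are tame by Lemmas 2 and 3.

Label the octahedron itself as a cycle $u,a,b,v$ together with two nonadjacent vertices $w,w'$ joined to the whole cycle. Choose $\sigma,\tau\in N$ that differ at $w$ and $w'$. If they differ at $a$ or $b$, they form a separating pair. Otherwise, after switching by a subset of $\{a,b\}$, both equal $1$ on the cycle.

If two cuts agree on all neighbours of a vertex, exchanging their values at that vertex preserves their sum. So we may prescribe the values of $\tau$ at $w,w'$ freely, with $\sigma$ taking the opposite values.

The cycle inequality for $x+2e$ gives $x_{uv}+2\le x_{ua}+x_{ab}+x_{bv}$. Hence some third cut $\rho$ in the list cuts more than $\delta(\rho)_e$ edges of the path $u,a,b,v$. Make $\tau$ agree with $\rho$ at $w$ and $w'$.

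- If $\rho\in N$, then $\rho$ is $-1$ at $a$ or $b$. So $\sigma,\rho$ is a separating pair.
- If $\rho\notin N$, then $\rho=(1,-1,1,-1)$ on $(u,a,b,v)$. Now $\tau$ and $\rho$ agree on all neighbours of $a$. After exchanging their values at $a$, the pair $\sigma,\tau$ is separating. ∎

*Proof of Theorem A.* By Lemmas 2 and 3, all minors of $G$ are tame. Deleting edges one at a time and applying Lemma 1 shows that, for a spanning subgraph $H$, the ideal $I_H$ is generated by $I_G$ and binomials of degree at most two. Now [SS, Theorem 2.1] gives part 1, and (F3) gives the bound in part 2. The last assertion is Lemma 4. ∎

*Proof of Corollary A′.* A graph of treewidth at most three is a subgraph of a clique sum of copies of $K_4$. Apply Theorem A and (F3). ∎

Using triangles in place of $K_4$ recovers Engström's theorem.

## 4. Proof of Theorem B

We use one principle throughout. Suppose that a nonnegative function on cuts is an affine function of the cut vector. If it vanishes on every factor of a monomial, then it vanishes on every factor of every monomial in the same fibre.

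### Part 1

Take vertices $a_0,\dots,a_{m+1}$, $b_1,\dots,b_m$ and $r$. Let $G_m$ be the union of the complete graphs on $\{r,a_{i-1},a_i,a_{i+1},b_i\}$ for $1\le i\le m$. This is a clique sum of copies of $K_5$ along triangles. So $\mu(G_m)=6$ by [SS, Theorem 2.1] and (F3). Obtain $H_m$ by deleting the edges $ra_1,\dots,ra_{m+1}$.

Normalize cuts by $\sigma(r)=1$ and regard them as vectors on the other vertices. Let $Z$ be the set of cuts satisfying
$$\sigma(a_{i-1})+\sigma(a_i)-\sigma(a_{i+1})-\sigma(b_i)=0\qquad(1\le i\le m).\tag{2}$$
The four vertices in each equation form a clique of $H_m$, and $\sigma(u)\sigma(v)=1-2\delta(\sigma)_{uv}$. So the sum of the squares of the left sides is affine in the cut vector. By the principle, a fibre of $H_m$ that contains a monomial supported on $Z$ consists of such monomials.

If $\sigma(a_{i-1})=\sigma(a_i)$, then (2) forces $\sigma(a_{i+1})$ to have the same value. Otherwise $\sigma(a_{i+1})$ is free. Hence
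$$Z=\{\pm z_0,\dots,\pm z_{m+1}\},\qquad z_j(a_k)=(-1)^{\min(j,k)},$$
with the values at the $b_i$ determined by (2). For $j\geq1$, the difference $z_j-z_{j-1}$ is $0$ at $a_k$ for $k<j$, and $2(-1)^j$ for $k\ge j$. So the $z_j$ are linearly independent.

The cuts $\pm z_j$ cut exactly the first $j$ edges of the path $a_0\cdots a_{m+1}$. The total exponent of $z_j$ and $-z_j$ is therefore constant on a fibre. These two cuts have the same cut vector on all edges avoiding $r$. Consequently, two monomials supported on $Z$ lie in the same fibre exactly when:

- for each $j$, their exponents differ by some integer $c_j$ at $z_j$ and by $-c_j$ at $-z_j$; and
- $w=\sum_jc_jz_j$ vanishes at $a_0,b_1,\dots,b_m$, the neighbours of $r$.

By (2), the second condition says that $w(a_k)$ is a fixed multiple of $F_k$. The formula for $z_j-z_{j-1}$ shows that $w(a_k)=2F_k$ is obtained from
$$c^*=\bigl(1,\,-F_1,\,F_2,\,\dots,\,(-1)^mF_m,\,(-1)^{m+1}F_{m-1}\bigr).$$
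Since $c_0^*=1$, the admissible vectors $c$ are exactly the integer multiples of $c^*$.

Let $M^+-M^-$ be the binomial with coprime terms that corresponds to $c^*$. In its fibre, the total exponent of $\pm z_0$ is one. So the fibre is exactly $\{M^+,M^-\}$, and the binomial is a minimal generator. Its degree is
$$1+\sum_{j=1}^mF_j+F_{m-1}=F_{m+2}+F_{m-1}=2F_{m+1}.\qquad∎$$

### Part 2

In the binary graph model, a monomial is a multiset of labellings $y\in\{0,1\}^V$. A fibre fixes the *margins*: the sums over the multiset of $1$, of each $y_v$, and of $y_uy_v$ for each edge $uv$. The principle above applies to nonnegative linear combinations, in the sense of combinations that take nonnegative values, of these functions.

Let $O_m$ be the union of the triangles
$$\{a_i,b_i,a_{i+1}\},\quad\{a_i,c_i,p_i\},\quad\{b_i,c_i,p_i'\}\qquad(1\le i\le m).$$
Its blocks are triangulated hexagons, so it is outerplanar. Let $\Pi$ be the set of all $p_i$ and $p_i'$. Obtain $B_m$ by adding a vertex $r$ adjacent to $\Pi$. Then $B_m$ is planar, has treewidth at most three, and has $5m+2$ vertices.

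Consider the equations saying that $y$ sums to $1$ on each listed triangle. Their real solution space has free coordinates $y_{a_1}$, $y_{b_i}$, $y_{c_i}$.

The set $Z$ of $0/1$ solutions spans this space affinely, by induction on $m$. Every solution for $m-1$ extends with $(y_{b_m},y_{c_m})=(0,0)$. A solution with $y_{a_m}=0$ also extends with $(1,0)$ and with $(0,1)$. The extension by $(1,0)$ has $y_{a_{m+1}}=0$, so the induction continues.

The solutions $w$ of the homogeneous equations that vanish on $\Pi$ are given by
$$w(b_i)=w(a_i),\qquad w(c_i)=-w(a_i),\qquad w(a_{i+1})=-2w(a_i).\tag{3}$$
So there are integers $\lambda_z$ with $\sum_{z\in Z}\lambda_z=0$ such that $w=\sum\lambda_zz$ vanishes on $\Pi$ and $w(a_1)\ne0$.

Write $[z,\alpha]$ for the labelling $z$ extended by $y_r=\alpha$. The signed multiset
$$\sum_z\lambda_z\bigl([z,1]-[z,0]\bigr)$$
has zero margins, so its positive and negative parts lie in one fibre. Apply the principle to the sum of the squared errors in the triangle equations. It shows that this fibre is supported on $Z\times\{0,1\}$.

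For a move in this fibre, let $\Delta(v)$ be the change in the sum of $y_ry_v$, for $v$ in $O_m$. The sum of $y_r$ is fixed, so $\Delta$ solves the homogeneous equations. It vanishes on $\Pi$, so it satisfies (3).

Since $w(a_1)\neq0$, every set of moves connecting the fibre contains one with $\Delta(a_1)\ne0$. That move has $|\Delta(a_{m+1})|\ge2^m$, so its degree is at least $2^m$. ∎

### Part 3

Add to the vertices of $B_m$ a vertex $r'$ and a vertex $\hat p$ for each $p\in\Pi$. Take the complete graph on these $7m+3$ vertices. The function
$$y_py_{r'}-2y_py_{\hat p}-2y_{r'}y_{\hat p}+3y_{\hat p}$$
is nonnegative on $0/1$ labellings and vanishes exactly when $y_{\hat p}=y_py_{r'}$.

Let $[z,\alpha,\beta]$ extend $z\in Z$ by $y_r=\alpha$, $y_{r'}=\beta$ and $y_{\hat p}=\beta z_p$. Consider
$$\sum_{z,\alpha,\beta}(-1)^{\alpha+\beta}\lambda_z\,[z,\alpha,\beta].$$
A margin that is independent of $\alpha$ or of $\beta$ cancels. The remaining margins are those of $y_ry_{r'}$ and $y_ry_{\hat p}$. They equal $\sum\lambda_z=0$ and $w(p)=0$.

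We again obtain a fibre, and by the principle it is supported on the labellings $[z,\alpha,\beta]$. Now repeat the last two paragraphs of Part 2, with $y_ry_{r'}$ in place of $y_r$. The new $\Delta$ vanishes on $\Pi$ because $y_ry_{r'}y_p=y_ry_{\hat p}$ on this fibre. ∎

## 5. Proof of Theorem C

Write $Q=Q(G)$ and $R=R_G$, and let $\mathfrak m$ be the graded maximal ideal. Let $P$ be the convex hull of the generators $(\delta(S),1)$. Faces of $P$ include $\emptyset$ and $P$. For a face $F$, let $\mathbb ZF$ be the group generated by its vertices.

Given $h\in\mathbb ZQ$, call $F$ *good* if $h\in Q+\mathbb ZF$, and *bad* otherwise. A face containing a good face is good.

We use Ishida's description of local cohomology [MS, Theorem 13.24], which does not require normality. The space $H^i_{\mathfrak m}(R)_h$ is the $i$-th cohomology of a complex with one basis element in degree $\dim F+1$ for each good face $F$. The differential is given by the incidence signs of $P$.

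**Lemma 5.** *If $R$ is Cohen–Macaulay and some proper face is good, then the number of good faces is even.*

*Proof.* Some facet is good, so the last differential is onto and the top cohomology vanishes. All lower cohomology vanishes because $R$ is Cohen–Macaulay. The complex is therefore exact, and its total dimension is even. ∎

**Lemma 6.** *If $G$ has a $K_5$ minor, then $R$ is not Cohen–Macaulay.*

*Proof.* Identifying one vertex from each component does not change $Q$, so assume that $G$ is connected. Partition $V$ into five connected, pairwise adjacent sets $U_1,\dots,U_5$. Call an edge *inner* if it lies within some $U_i$, and *outer* otherwise. Put $o=(\delta(\emptyset),1)$ and
$$h=\sum_{i=1}^5(\delta(U_i),1)-o.$$
Then $h$ has degree $4$, value $0$ on inner edges, and value $2$ on outer edges. The vertex $o$ is a good proper face. By Lemma 5, it suffices to show that the number of good faces is odd.

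*The empty face is bad.* Suppose that $h$ is a sum of four cuts. Each of them is constant on every $U_i$, because $U_i$ is connected. So each $U_i$ receives a vector in $\{\pm1\}^4$. Any two of these five vectors differ in exactly two coordinates, so they are orthogonal. This is impossible in $\mathbb R^4$.

Let $\Gamma$ be the group of switchings $s_T$ where $T$ is a union of some of the $U_i$. It is a $2$-group. It fixes $h$, so it permutes the bad faces.

*Every nonempty $\Gamma$-invariant face $F$ is good.* Let $(\delta(S),1)$ be a vertex of $F$. By invariance, the face $F'=s_SF$ contains $(\delta(T),1)$ for every union $T$ of the $U_i$. Hence $h,o\in\mathbb ZF'$.

The point $s_Sh$ has degree $4$, value $4\delta(S)_e$ on each inner edge $e$, and value $2$ on outer edges. Consider
$$g=2\sum_{i=1}^5\Bigl[(\delta(U_i\cap S),1)+(\delta(U_i\setminus S),1)\Bigr]\in Q.$$
It has degree $20$, value $4\delta(S)_e$ on each inner edge $e$, and value $4$ on outer edges. Therefore
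$$s_Sh=g-h-12o\in Q+\mathbb ZF'.$$
Applying $s_S$ gives $h\in Q+\mathbb ZF$, as claimed.

Thus the empty face is the only bad face fixed by $\Gamma$. All other orbits of bad faces have even size, so the number of bad faces is odd. By Euler's relation, the total number of faces of $P$ is even. Hence the number of good faces is odd. ∎

*Proof of Theorem C.* Normal affine semigroup rings are Cohen–Macaulay by Hochster's theorem [H].

Conversely, let $R$ be Cohen–Macaulay, with normalization $\overline R$. We may assume that $G$ has an edge, so $\dim R\ge2$. By Lemma 6, $G$ has no $K_5$ minor. By (F4), $\overline R/R$ has finite length. Since $H^0_{\mathfrak m}(\overline R)=0$, the long exact sequence of local cohomology gives
$$\overline R/R=H^0_{\mathfrak m}(\overline R/R)\hookrightarrow H^1_{\mathfrak m}(R)=0.$$
So $R$ is normal. ∎

Corollary C′ follows from [O2], because Gorenstein rings are Cohen–Macaulay.
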